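# Optimal single-photon extinction by a quantum dot that is not lifetime limited

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extinction of a single photon by a single emitter is a basic figure of merit of a photon-emitter interface. Quantum dots have reached 66% in a nanobeam waveguide and 99.2% in a microcavity. Imperfect coupling can be compensated by interference, but spectral wandering still fills in the transmission dip. We determine theoretically the deepest extinction that any passive linear circuit, static or time dependent, can obtain from one noisy emitter. The resource is the exposure $\Lambda$, the time-integrated intensity that the circuit delivers to the emitter. For Gaussian wandering of width $\sigma$ and Markovian dephasing, every static structure leaks at least $\sigma^2/\Lambda^2$ to leading order. The optimal leakage is instead $\exp[-(\tfrac12+o(1))(3\pi\Lambda/\sigma)^{2/3}]$ at large exposure. This exponent is independent of the background decay, the dephasing and the phonon bath, and a sequence of detuned reflections attains it. For the parameters of the nanobeam dot with added wandering, five passes are predicted to give an extinction above 99.97%. No static structure of equal exposure exceeds 99.71%.

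---

A quantum emitter blocks a resonant photon through destructive interference between the incident and scattered fields. The effect underlies single-photon switches, emitter readout and few-photon nonlinearities [1]. Its depth depends on how well the emitter couples to the optical mode and on how stable its transition is. Much effort has therefore gone into bringing solid-state emitters to the lifetime limit.

Thyrrestrup et al. [2] came close to this limit with a gated quantum dot (QD) in a nanobeam waveguide and measured an extinction of $66\pm4\%$. The highest QD value known to us is the 99.2% of Tomm et al. [3] in an open microcavity. Both values were limited mainly by the coupling efficiency $\beta$. That limit is not fundamental, since critical coupling cancels the elastic transmission for $\beta<1$ [4]. Optimal static switches for an emitter of fixed frequency are also known [5]. However, the cancellation holds at only one transition frequency, and charge and spin noise move that frequency from shot to shot [6]. Here we find the optimal extinction in the presence of this wandering and show that it lies beyond the reach of every static structure. The work is theoretical, and we report no measurement or simulation.

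We consider one photon and one two-level emitter. The emitter decays into uncontrolled modes at a rate $\gamma_{\rm rad}$ and has a pure dephasing rate $\gamma_d$. We write $b=\gamma_{\rm rad}/2+\gamma_d>0$. The transition is offset by an unknown detuning $\delta$, which stays constant while one photon is processed and has probability density $\rho(\delta)$. We call this the *Markovian model*. The *general model* adds an arbitrary stationary, ergodic bath that shifts the excited state, such as acoustic phonons at any temperature.

The circuit may contain cavities, mirrors, delays, switches, modulators and mode filters, and it may Stark tune the emitter. Control lasers acting on the emitter [7] are excluded. Without the emitter, the photon reaches the detector with certainty (insertion loss is treated below). With the emitter, it does so with probability $T(\delta)$. The extinction is $1-\langle T\rangle$, averaged over $\rho$.

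Circuits are compared at equal *exposure*

$$\Lambda=\int |E(t)|^2\,dt, \tag{1}$$

where $E(t)$ is the one-photon Rabi amplitude that the empty circuit produces at the emitter. For a QD with total decay rate $\gamma$, transmission through a two-sided waveguide has $\Lambda=\beta\gamma/2$. Reflection from a one-sided waveguide has $\Lambda=\beta\gamma$. A cavity multiplies $\Lambda$ by its intensity enhancement, and repeated passes add. The exposure thus extends the Purcell-enhanced coupling rate to time-dependent circuits. All results below are derived in the Supporting Information.

We first consider static structures, which include those of Refs. [2–5] and any spectral filter placed before the detector. In the Markovian model, for any symmetric unimodal $\rho$ and any pulse shape,

$$\langle T\rangle_{\rm static}\ \ge\ \Big\langle e^{-2\,{\rm arsinh}(\Lambda/2|\delta|)}\Big\rangle\ \ge\ \frac{\sigma^2}{\Lambda^2}-\frac{6\sigma^4}{\Lambda^4}. \tag{2}$$

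The last form is for a Gaussian of standard deviation $\sigma$. A critically coupled mirror reaches the leading term when $\Lambda\ge2b$. Static design therefore improves the leakage only quadratically with the Purcell factor.

Time-dependent circuits are not subject to Eq. (2). In the general model, every circuit obeys the area law

$$\int_{-\infty}^{\infty}\ln\frac1{T(\delta)}\,d\delta\ \le\ 2\pi\Lambda . \tag{3}$$

The exposure fixes the total optical depth available over all emitter detunings. An ideal emitter in a waveguide already saturates Eq. (3). However, it spends most of the area in Lorentzian wings that a nearly lifetime-limited transition never visits.

Equation (3) resembles the Bode–Fano limits [8], including those for time-varying loads [9], which integrate over the probe frequency. Its closest relative is the energy formula of NMR pulse design [10], which is equivalent to the case of one lossless mode with a modulated coupling and a noiseless emitter. Equation (3) holds for any number of modes, any loss and any bath.

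The area can be redistributed by reflecting the photon from the same emitter several times. In pass $k$, the emitter couples to a one-sided channel at a rate $\gamma_k$ and is tuned so that its detuning from the carrier is $\delta-x_k$. A temporal-mode filter [11] then retains the original pulse mode, and a delay loop returns it. The exposure is $\sum_k\gamma_k$. For long pulses, in the Markovian model,

$$T(\delta)=\prod_{k}\frac{(b-\gamma_k/2)^2+(\delta-x_k)^2}{(b+\gamma_k/2)^2+(\delta-x_k)^2}. \tag{4}$$

Recycling a photon in a loop has been proposed for accumulating spin-dependent phases [12]. We find that for extinction it is optimal. *In the Markovian model, the extinction of any circuit is matched, at all detunings and to any accuracy, by a pass sequence of no greater exposure.* The optimum over all linear optics is therefore the infimum of the average of Eq. (4) subject to $\sum_k\gamma_k\le\Lambda$. This holds for every $b$, $\Lambda$ and $\rho$.

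For Gaussian wandering, the best use of the area is a water-filling profile [13]. With $u=(3\pi\Lambda/\sigma)^{1/3}$, every circuit in the general model satisfies

$$\langle T\rangle\ \ge\ \sqrt{2/\pi}\;u\,e^{-u^2/2}+{\rm erfc}\big(u/\sqrt2\big). \tag{5}$$

In the Markovian model, pass sequences approach this bound at every $\Lambda$ as $b\to0$. For any fixed $b$ and any bath, they attain its exponent:

$$\ln\frac1{\langle T\rangle_{\rm opt}}=\Big(\frac12+o(1)\Big)\Big(\frac{3\pi\Lambda}{\sigma}\Big)^{2/3},\qquad \Lambda\to\infty. \tag{6}$$

The gain does not require more light at the emitter. Take an ideally coupled emitter with $\sigma=0.1\gamma$ and the exposure of a single reflection, $\Lambda=\gamma$. Every static structure leaks at least $9.4\times10^{-3}$. Dividing the same exposure among many weak passes gives $1.2\times10^{-4}$, and no circuit does better.

Nor need the blocked photon be lost. A vanishing fraction of $\Lambda$, spent on an initial two-sided scattering, reflects it coherently with probability tending to one and leaves Eq. (6) unchanged.

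If the wandering is confined to $|\delta|\le w$, the suppression is exponential in the exposure. In the Markovian model every circuit has

$$\max_{|\delta|\le w}T(\delta)\ \ge\ e^{-V\Lambda/2b}, \tag{7}$$

and critically coupled passes ($\gamma_k=2b$) attain this exponent as $\Lambda\to\infty$. The constant $V$ depends only on $w/b$ and is defined by the electrostatic problem in Eq. (S9). It approaches $2\ln(4b/w)$ for $w\ll b$ and $2\pi b/w$ for $w\gg b$.

A few passes are enough to surpass the static limit. Take $n$ passes of equal rate $\gamma_1$, and place the $x_k/\sigma$ at the zeros of the Hermite polynomial ${\rm He}_n$. With $m=b-\gamma_1/2$,

$$\langle T\rangle\le\frac{1}{(b+\gamma_1/2)^{2n}}\sum_{j=0}^n\binom nj^2(n-j)!\;\sigma^{2(n-j)}m^{2j}. \tag{8}$$

We evaluate this for the QD of Ref. [2], which has $\gamma=5.49\ {\rm ns}^{-1}$, $\beta=0.51$ and $\gamma_d=0.06\gamma$. As in that work, the phonon sideband is included in $1-\beta$. Joining the two waveguide ends at a beam splitter gives a one-sided channel with $\gamma_1=0.51\gamma$. This is close to the critical rate $2b=0.61\gamma$, so no cavity is needed.

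We add wandering with $\sigma=0.14\gamma$. This value is an assumption. It broadens the line to about 1.06 GHz, the resonance-fluorescence width of Ref. [2] after its power broadening is removed.

**Table 1.** Mean transmission $\langle T\rangle$ for these parameters, from Eqs. (2), (8) and (S10).

| Passes | $\Lambda/\gamma$ | Any static structure, at least | Sequence with long pulses, at most | Sequence with 100 ns pulses, at most |
|---|---|---|---|---|
| 3 | 1.53 | $7.9\times10^{-3}$ | $2.1\times10^{-3}$ | $2.5\times10^{-3}$ |
| 5 | 2.55 | $2.9\times10^{-3}$ | $2.0\times10^{-4}$ | $2.6\times10^{-4}$ |
| 8 | 4.08 | $1.1\times10^{-3}$ | $2.2\times10^{-5}$ | $3.2\times10^{-5}$ |

Finally, we consider robustness. The sequences in Table 1 last about a microsecond or less, which is short compared with the charge and spin fluctuations of gated QDs [6]. They assume an ideal mode filter. A round-trip efficiency $\eta$ multiplies the on- and off-resonance transmission by the same factor $\eta^n$, so the normalized extinction is unchanged. The throughput does fall, and couplers much better than the 14% of Ref. [2] would be needed. Allowing a small insertion loss in the comparison does not remove the separation. Static leakage remains quadratic in $\sigma/\Lambda$, and the area available to a general circuit changes by a factor that tends to one with the loss.

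We have established the limit on single-photon extinction by a wandering emitter and a circuit that reaches it. The limit is exponentially below that of any static waveguide or cavity, and approaching it requires neither a lifetime-limited line nor a near-unity $\beta$-factor. The price is a longer interaction time and a low-loss loop. The saturation of the sequence by multiphoton pulses remains to be studied.

---

# Supporting Information

## Coupling and exposure

We include all loss channels of the circuit among the photonic modes, so that the empty circuit evolves unitarily. In the interaction picture of this evolution, the photon stays in its initial state $f$ when the emitter is absent. The emitter couples to a mode $v(t)$, which is $\delta$-normalized for broadband channels as in input-output theory. Deliberate tuning of the emitter is a phase of $v(t)$. The amplitude in Eq. (1) is $E(t)=\langle v(t)|f\rangle$.

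The stationary bath state is purified to a vector $\Omega$. Its generator $L$ satisfies $L\Omega=0$, and ergodicity means that $\Omega$ is the only invariant vector up to scale. The bath shifts the transition by the Hermitian operator $\xi(t)=e^{iLt}\xi e^{-iLt}$. The Markovian model has $\xi=0$.

In the rotating-wave approximation, the excited component $c$ (a bath vector) and the photonic component $\psi$ obey

$$\dot c=-[s+i\xi(t)]\,c-i\langle v(t)|\psi\rangle,\qquad \dot\psi=-i\,v(t)\otimes c, \tag{S1}$$

starting from $c=0$ and $\psi=f\otimes\Omega$.

Pure dephasing is an independent Gaussian white shift $\zeta(t)$ with $\langle\zeta(t)\zeta(t')\rangle=2\gamma_d\,\delta(t-t')$. Since the equations are linear, averaging over $\zeta$ adds a damping $\gamma_d$ to $c$. The averaged amplitudes therefore obey Eq. (S1) with $s=b+i\delta$.

We now allow any $s$ with ${\rm Re}\,s>0$ and define

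$$A(s)=\langle f\otimes\Omega|\psi_{\rm out}\rangle=1-i\int E^*(t)\,\langle\Omega|c(t)\rangle\,dt .$$

This function is analytic, because Eq. (S1) is a contractive linear evolution that depends analytically on $s$. The detector accepts the mode $f$, and a mean square is at least the square of the mean. Hence

$$T(\delta)\ge|A(b+i\delta)|^2. \tag{S2}$$

## Transmission formulas for static structures

In a static structure $\langle v(t)|v(t')\rangle$ depends only on $t-t'$. For $\xi=0$, a Fourier transform of Eq. (S1) gives the elastic amplitude

$$A_\omega=1-\frac{\Lambda_\omega}{s+\Sigma_\omega}.$$

Here $\Lambda_\omega$ is the exposure at frequency $\omega$. The term $\Sigma_\omega$ contains the self-energy and the probe detuning and is independent of $\delta$. A static detector acts separately on each frequency, so

$$T\ge\int|f_\omega|^2|A_\omega|^2d\omega,\qquad \Lambda=\int|f_\omega|^2\Lambda_\omega\,d\omega.$$

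Write $(s+\Sigma_\omega)/\Lambda_\omega=X+iq$. Then $|A_\omega|^2=1-(2X-1)/(X^2+q^2)$. The fraction is largest at $X=(1+\sqrt{1+4q^2})/2$, where it equals $1/X$. Thus

$$|A_\omega|^2\ge\varphi(q)=\frac{\sqrt{1+4q^2}-1}{\sqrt{1+4q^2}+1}=e^{-2\,{\rm arsinh}(1/2|q|)},\qquad q=\frac{\delta+{\rm Im}\,\Sigma_\omega}{\Lambda_\omega}.$$

The function $\varphi$ is even and increases with $|q|$. For symmetric unimodal $\rho$, its average is therefore smallest at ${\rm Im}\,\Sigma_\omega=0$. Since arsinh is concave on the positive axis, $\varphi(\delta/\Lambda_\omega)$ is convex in $\Lambda_\omega$. Jensen's inequality then gives the first bound in Eq. (2).

The identity $\varphi=q^2(1-\varphi)^2$ implies $\varphi\le q^2$ and hence $\varphi\ge q^2-2q^4$. With $\langle\delta^4\rangle=3\sigma^4$, this gives the second bound.

For $\Lambda\ge2b$, couple the emitter to the detected channel at rate $\Lambda$ and to a second channel at rate $\Lambda-2b$. Then $A=i\delta/(\Lambda+i\delta)$, which reaches the leading term once inelastic light is filtered out.

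## Area law

Let $N=\int\|c\|^2dt$. By Eq. (S1), the total squared norm decreases at the rate $2\,{\rm Re}\,s\,\|c\|^2$, so

$$|A|^2\le1-2N\,{\rm Re}\,s.$$

The Cauchy–Schwarz inequality gives $|1-A|^2\le\Lambda N$. Eliminating $N$ yields an inequality of Julia type,

$$2\,{\rm Re}\,s\;|1-A|^2\le\Lambda\,(1-|A|^2).$$

Since $1-|A|^2\le2|1-A|$, we obtain

$$|A(s)|\le1,\qquad |1-A(s)|\le\Lambda/{\rm Re}\,s. \tag{S3}$$

A bounded analytic function $F$ on the right half-plane satisfies the Poisson–Jensen inequality [14]

$$\ln|F(b+y)|\le\frac1\pi\int\frac{y}{y^2+\delta^2}\,\ln|F(b+i\delta)|\,d\delta,\qquad y>0. \tag{S4}$$

With $F=A$ and $y>\Lambda$, Eqs. (S2)–(S4) give

$$\int\frac{y^2}{y^2+\delta^2}\ln\frac1{T(\delta)}\,d\delta\le-2\pi y\ln(1-\Lambda/y).$$

Letting $y\to\infty$ and using monotone convergence proves Eq. (3).

## Pass sequence

A broadband partial mirror in front of the one-sided channel sets $\gamma_k$ to any positive value. It changes the intensity at the emitter by the same factor as the decay rate into the channel. For a rectangular pulse of duration $\tau$ we have $|E|^2=\gamma_k/\tau$, so the exposure of the pass is $\gamma_k$.

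Let $s_k=b+\gamma_k/2+i(\delta-x_k)$. Let $W(t_2,t_1)$ be the unitary propagator of the noise $\xi+\zeta$. For this paragraph we include the white noise in $\Omega$ and $L$, which preserves ergodicity. Solving Eq. (S1) and projecting onto the pulse mode gives a contraction acting on the bath,

$$M_k=1-\frac{\gamma_k}{\tau}\int_0^\tau dt\;e^{-(s_k-\gamma_d)t}\int_0^{\tau-t}dt'\;W(t'+t,t'). \tag{S5}$$

Stationarity gives $W(t'+t,t')\Omega=e^{iLt'}W(t,0)\Omega$. By von Neumann's mean ergodic theorem, the average over $t'$ converges in norm to $\langle\Omega|W(t,0)|\Omega\rangle\,\Omega$.

This expectation value equals $e^{-\gamma_dt}C(t)$, where $C(t)=\langle\Omega|e^{-i(L+\xi)t}|\Omega\rangle$ refers to the bath alone. Dominated convergence then gives $M_k\Omega\to r_k\Omega$ as $\tau\to\infty$, with

$$r_k=1-\gamma_k\int_0^\infty e^{-s_kt}\,C(t)\,dt. \tag{S6}$$

This single-pass amplitude agrees with the known result for classical correlated noise [15].

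The error $\|M_k\Omega-r_k\Omega\|$ does not depend on when the pass starts. Since each $M_k$ is a contraction,

$$\Big\|M_n\cdots M_1\Omega-\prod_kr_k\,\Omega\Big\|\le\sum_k\|M_k\Omega-r_k\Omega\|\to0.$$

The excitation left in the emitter after a pass has amplitude $O(\tau^{-1/2})$ and vanishes in the same limit. Hence $T\to\prod_k|r_k|^2$ for any bath. Setting $C=1$ gives Eq. (4).

For a weak pass,

$$-\ln|r_k|^2=2\pi\gamma_k\,\ell(\delta-x_k)+O(\gamma_k^2/b^2),\qquad \ell(x)=\frac1\pi{\rm Re}\int_0^\infty e^{-(b+ix)t}C(t)\,dt .$$

By the spectral theorem, $C$ is the Fourier transform of a probability measure. The lineshape $\ell$ is the convolution of that measure with a Lorentzian, so it is a bounded continuous probability density.

Any finite positive measure $\nu$ can be approximated by finitely many atoms, and each atom can be split into many weak passes. In the limit, this realizes the optical depth

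$$\ln\frac1{T(\delta)}=2\pi\int\ell(\delta-x)\,d\nu(x) \tag{S7}$$

at exposure $\nu(\mathbb R)$.

## Optimality of pass sequences

By Eq. (S3), $A$ is bounded by one and is not identically zero. The canonical factorization of such a function in the half-plane [14] states that

$$-\ln|A(s)|=\sum_k\ln\Big|\frac{s+z_k^*}{s-z_k}\Big|+\int\frac{{\rm Re}\,s}{|s-ix|^2}\,d\nu(x)+c_0\,{\rm Re}\,s, \tag{S8}$$

where $z_k$ are the zeros of $A$, $\nu$ is a positive measure and $c_0\ge0$. Every term is nonnegative.

Set $s=y$, multiply by $y$ and let $y\to\infty$. By Eq. (S3), the upper limit of the left side is at most $\Lambda$. Fatou's lemma gives $c_0=0$ and

$$\sum_k2\,{\rm Re}\,z_k+\nu(\mathbb R)\le\Lambda .$$

In the Markovian model, the zero $z_k=\gamma_k/2+ix_k$ contributes exactly the $k$th factor of Eq. (4), at exposure $2\,{\rm Re}\,z_k$. Twice the integral in Eq. (S8) is Eq. (S7) with $C=1$.

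Truncating the sum and discretizing $\nu$ therefore gives finite pass sequences of exposure at most $\Lambda$. Their transmission converges to $|A(b+i\delta)|^2$, uniformly on bounded intervals. By Eq. (S2), this limit is at most the transmission of the original circuit. Dominated convergence extends the comparison to $\langle T\rangle$ for any $\rho$.

## Analysis of Gaussian wandering

Write $T=e^{-D}$ with $D\ge0$. Set $a=u\sigma$, $\lambda=\rho(a)$ and

$$D_*(\delta)=\max\{0,\ln(\rho/\lambda)\}=\frac{\max\{0,a^2-\delta^2\}}{2\sigma^2}.$$

The area of this profile is $2a^3/3\sigma^2=2\pi\Lambda$. At each $\delta$, the value $D_*$ minimizes $\rho e^{-D}+\lambda D$ over $D\ge0$. Integrating and using Eq. (3) gives

$$\langle T\rangle\ge\int\rho\,e^{-D_*}d\delta=2a\lambda+\int_{|\delta|>a}\rho\,d\delta,$$

which is Eq. (5).

To approach the bound, take $d\nu=D_*dx/2\pi$ in Eq. (S7). The exposure is $\Lambda$ and the optical depth is $D=\ell*D_*$. In the Markovian model $\ell$ is a Lorentzian of half-width $b$. Thus $D\to D_*$ as $b\to0$, and the bound is approached at every $\Lambda$.

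For a general fixed $\ell$, note that $D_*$ has height $a^2/2\sigma^2$ and Lipschitz constant $a/\sigma^2$. Therefore

$$\sup_\delta|D-D_*|\le u^2\int\ell(x)\min\{|x|/a,\tfrac12\}\,dx=o(u^2)$$

as $\Lambda\to\infty$, by dominated convergence. The achieved $\langle T\rangle$ is within a factor $e^{o(u^2)}$ of Eq. (5), which proves Eq. (6).

To keep the blocked photon, begin with a two-sided scattering at rate $\Lambda_1=\sqrt{\Lambda\sigma}$ into each direction. It uses exposure $\Lambda_1$. Its elastic reflection amplitude is

$$-\Lambda_1\int_0^\infty e^{-(b+\Lambda_1+i\delta)t}C(t)\,dt,$$

which tends to $-1$ because $C$ is continuous with $C(0)=1$. Its transmission amplitude has modulus at most one. The remaining exposure $\Lambda-\Lambda_1$ gives the same leading exponent.

For Eq. (8), bound each denominator of Eq. (4) from below by $(b+\gamma_1/2)^2$. The product of the numerators is $\sigma^{2n}|{\rm He}_n((\delta+im)/\sigma)|^2$. For a standard Gaussian variable $Z$,

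$${\rm He}_n(Z+iy)=\sum_j\binom nj(iy)^j\,{\rm He}_{n-j}(Z),\qquad\langle{\rm He}_j(Z)\,{\rm He}_k(Z)\rangle=j!\,\delta_{jk}.$$

Averaging gives Eq. (8).

## Analysis of bounded wandering

The optical depth of a pass with $z=\gamma_k/2+ix_k$ is $g(s,z)=2\ln|(s+z^*)/(s-z)|$ at $s=b+i\delta$. This is twice the Green function of the right half-plane.

The segment $\{b+i\delta:|\delta|\le w\}$ has a Green equilibrium measure [16]. This is a probability measure $\mu$ whose potential $U(z)=\int g(b+i\delta,z)\,d\mu(\delta)$ is at most a constant $V$ everywhere and equals $V$ on the segment. Explicitly,

$$\int K(\delta-x)\,d\mu(x)=V\quad(|\delta|\le w),\qquad K(x)=\ln(1+4b^2/x^2). \tag{S9}$$

In the strip $0<{\rm Re}\,z<b$, the potential $U$ is bounded and harmonic. It vanishes on the left edge and is at most $V$ on the right edge. The maximum principle gives $U(z)\le V\,{\rm Re}\,z/b$. The same inequality holds for ${\rm Re}\,z\ge b$, since $U\le V$.

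Summing over passes gives $\int D\,d\mu\le V\Lambda/2b$. Hence $D\le V\Lambda/2b$ somewhere in the window. The optimality of pass sequences extends this to all circuits and proves Eq. (7).

For attainment, take $n=\lfloor\Lambda/2b\rfloor$ critically coupled passes, so that $D=\sum_kK(\delta-x_k)$. Choose the $x_k$ so that their empirical distribution converges to $\mu$. Let $K_R=\min\{K,R\}$, which is continuous.

By Dini's theorem, $K_R*\mu$ increases to $V$ uniformly on the window as $R\to\infty$. For fixed $R$, the average $n^{-1}\sum_kK_R(\delta-x_k)$ converges uniformly to $K_R*\mu$. Thus $\min D\ge n(V-o(1))$.

The limiting forms of $V$ follow by averaging Eq. (S9). The arcsine distribution on the window has constant logarithmic potential, $\langle\ln|\delta-x|\rangle=\ln(w/2)$. It gives

$$\ln(16b^2/w^2)\le V\le\ln[16(b^2+w^2)/w^2].$$

The uniform distribution and $\int K\,dx=4\pi b$ give $V\le2\pi b/w$. Integrating $K*\mu\le V$ over $|\delta|\le w+\sqrt{wb}$ shows that this last bound is asymptotically exact for $w\gg b$.

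## Finite pulses and insertion loss

In the Markovian model, Eq. (S5) is a random number with mean $r_k+\gamma_k(1-e^{-s_k\tau})/(s_k^2\tau)$. With $\kappa=(\gamma_k+\gamma_{\rm rad})/2$, its functional derivative with respect to $\zeta(t)$ has modulus at most $\gamma_k/(\kappa^2\tau)$. The Gaussian Poincaré inequality [17] bounds the variance by $2\gamma_d$ times the time integral of the mean squared derivative. Hence

$$\langle|M_k|^2\rangle_\zeta\le\Big(|r_k|+\frac{2\gamma_k}{|s_k|^2\tau}\Big)^2+\frac{2\gamma_d\gamma_k^2}{\kappa^4\tau}. \tag{S10}$$

With pauses that let the emitter relax, the passes are independent at fixed $\delta$, and $T$ is the product of these averages.

For Table 1, $\kappa=0.5\gamma$, $|s_k|\ge0.56\gamma$ and $\gamma\tau=549$. Using $(r+\epsilon)^2\le1.02r^2+51\epsilon^2$, each factor is at most

$$1.02\,\frac{0.0034\gamma^2+(\delta-x_k)^2}{(0.56\gamma)^2}.$$

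The last column is therefore Eq. (8) with $m^2=0.0034\gamma^2$, multiplied by $1.02^n$.

Now let the empty circuit transmit $T_0=\cos^2\theta_0<1$. Let $\chi$ be the normalized detected part of $f$, and set $F=\langle\chi\otimes\Omega|\psi_{\rm out}\rangle$. Then $|F|\le1$, $T\ge|F(b+i\delta)|^2$ and

$$|F|\ge|A|\cos\theta_0-\sqrt{1-|A|^2}\,\sin\theta_0 .$$

Apply Eq. (S4) with $y=R\Lambda$, for any $R>1$ such that $\theta_0+\arccos(1-1/R)<\pi/2$. With Eq. (S3), this gives

$$\int\frac{\ln(1/T)}{1+(\delta/R\Lambda)^2}\,d\delta\le2\pi\Lambda h,\qquad h=-R\ln\cos\big[\theta_0+\arccos(1-1/R)\big].$$

The factor $h$ tends to one when $\theta_0\to0$ and then $R\to\infty$. The exponent in Eq. (6) is fixed by the area within $|\delta|\le a\ll\Lambda$, where the weight tends to one. It can therefore increase by at most a factor $h^{2/3}$.

For a lossy static structure and a monochromatic probe, $F/\sqrt{T_0}=1-\alpha/(s+\Sigma)$. The emission rate into $\chi$ cannot exceed the total rate $2\,{\rm Re}\,\Sigma$, so

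$$|\alpha|^2\le2\Lambda\,{\rm Re}(s+\Sigma)/T_0.$$

If $|\alpha|\le{\rm Re}(s+\Sigma)/2$, then $T/T_0\ge1/4$. Otherwise $|\alpha|<4\Lambda/T_0$. With $\delta_0={\rm Im}(\alpha-\Sigma)$, the triangle inequality then gives

$$\frac{T}{T_0}\ge\Big(\frac{|\delta-\delta_0|}{|\delta-\delta_0|+4\Lambda/T_0}\Big)^2 .$$

At fixed $T_0$, the mean static leakage is thus still at least of order $\sigma^2/\Lambda^2$.
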